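# Mixed Hodge structures with modulus for arbitrary triples, and their duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivorra and Yamazaki attach mixed Hodge structures with modulus to a smooth proper variety with two disjoint normal crossing divisors, and prove a duality theorem. We extend the construction to every proper complex scheme with two arbitrary closed subschemes. We prove duality for singular and intersecting boundaries, assuming a smooth complement and a local condition along the intersection. For intersecting divisors the original formula fails, so a new one is needed. We also realize the triangulated category of motives with modulus in mixed Hodge structures with modulus, and answer the question of Ivorra and Yamazaki on the field of definition of their 1-motives.

## 1. Introduction

A *triple* $T=(X,Y,Z)$ is a proper $\mathbb C$-scheme with two closed subschemes. Put
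$$U=X\setminus(Y\cup Z),\qquad T'=(X,Z,Y),\qquad H^n(T)=H^n(X\setminus Z,\,Y\setminus Z;\mathbb Z),$$
the last with Deligne's mixed Hodge structure. A morphism $T_1\to T_2$ is a map $f:X_1\to X_2$ with $Y_1\subset f^{-1}Y_2$ and $Z_1\supset f^{-1}Z_2$. Call $T$ an *IY-triple* if $X$ is smooth and connected and $Y,Z$ are disjoint effective divisors with simple normal crossing (SNC) support.

### Previous results

For IY-triples, Ivorra and Yamazaki [IY] lift $H^n(T)$ to their category $\mathbf{MHSM}$ and prove duality. Kato and Russell [KR] had treated one arbitrary divisor on a smooth variety of dimension $d$, in degrees $1$ and $2d-1$.

For $Y=\emptyset$ and $U$ smooth, Kelly–Miyazaki [KeM] and Koizumi [Ko] later proved that the individual Hodge cohomology groups with modulus are blow-up invariant and representable in motives with modulus. These realizations are vector spaces, without a lattice or weights. Kahn and Miyazaki [KaM] developed a category of triples allowing singular and intersecting divisors, and compared it with the IY-triples. To my knowledge, the construction in $\mathbf{MHSM}$ and its duality in all degrees were known only for IY-triples.

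### New results

**Theorem 1.** There are contravariant functors $\mathcal H^n$ from all triples to $\mathbf{MHSM}$, with underlying mixed Hodge structure $H^n(T)$, which give the objects of [IY] on IY-triples. If $f:\tilde X\to X$ is proper and an isomorphism over $U$, then $\mathcal H^n(T)\cong\mathcal H^n(\tilde X,f^{-1}Y,f^{-1}Z)$.

Let $j_Y,j_Z$ be the inclusions of $X\setminus Y$ and $X\setminus Z$ in $X$, and write $j$ for the inclusion of $U$ in either. Call $T$ *clean* if:

- **(C1)** $U$ is smooth of pure dimension $d$;
- **(C2)** $Y$ and $Z$ are Cartier divisors near $Y\cap Z$;
- **(C3)** the natural map $j_{Y!}Rj_*\mathbb Z_U\to Rj_{Z*}j_!\mathbb Z_U$ is an isomorphism.

**Theorem 2.** If $T$ is clean, then for every $n$
$$\mathcal H^n(X,Y,Z)^\vee\cong\mathcal H^{2d-n}(X,Z,Y)(d)_{\rm fr}.$$

Conditions (C2) and (C3) are automatic for disjoint subschemes, whatever their singularities and codimension. Condition (C3) also holds if, analytically near each point of $Y\cap Z$, the space $X$ is a product and $Y,Z$ come from different factors. This includes SNC divisors that meet without common components, with any multiplicities.

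Condition (C3) is the identity from which [IY] derive duality of the underlying lattices, and it cannot be omitted. Take three concurrent lines in $\mathbb P^2$, with $Z$ one of them and $Y$ the other two. Then $H^1(T)=\mathbb Z$ but $H^3(T')=0$.

**Theorem 3.** There is a contravariant cohomological functor $\mathcal H^\bullet$ from the category $\mathbf{MDM}^{\rm eff}_{\rm gm}(\mathbb C)$ of [KMSY3] to $\mathbf{MHSM}$ with $\mathcal H^n(M(X,Z))=\mathcal H^n(X,\emptyset,Z)$. Its lattice and weight filtration are those of the Betti realization of the underlying Voevodsky motive.

**Theorem 4.** For IY-triples over any field $k$ of characteristic zero there are Laumon 1-motives $\mathrm{Pic}(X,Y,Z)$ and $\mathrm{Alb}(X,Y,Z)$ over $k$. They commute with field extension, and for $k=\mathbb C$ they are those of [IY].

Theorem 4 answers the question in [IY, §6.3]. Section 5 shows that the formula of [IY] does not define an object of $\mathbf{MHSM}$ when $Y$ and $Z$ are two double conics in the plane.

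### The category MHSM

An object consists of a mixed Hodge structure $H$, two sequences $H^k_{\rm add},H^k_{\rm inf}$ of finite-dimensional vector spaces, and subspaces
$$\mathcal F^k\subset\mathcal H^k:=H_{\mathbb C}\oplus H^k_{\rm add}\oplus H^k_{\rm inf}.$$
The sequences vanish for almost all $k$ and carry maps $\tau$ lowering $k$ by one, extended by the identity on $H_{\mathbb C}$. The axioms of [IY] say that $\tau\mathcal F^k\subset\mathcal F^{k-1}$, that $\mathcal F^k\to H^k_{\rm inf}$ is onto, and that its kernel projects isomorphically onto $F^kH_{\mathbb C}$.

Duality exchanges "add" and "inf", replaces $k$ by $1-k$, and replaces $\mathcal F$ by its annihilator. The twist $(d)$ is the Tate twist on $H$ and shifts $k$ by $d$. The subscript "fr" means dividing the lattice by its torsion.

## 2. Forms with growth conditions

We use the h-topology on separated $X$-schemes of finite type, generated by Zariski covers and proper surjections. We need three facts.

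- **(h1)** The h-sheafification $\Omega^p_h$ of $\Omega^p$ agrees with $\Omega^p$ on smooth schemes [HJ].
- **(h2)** Let $V'\to V$ be proper and an isomorphism outside a closed subscheme $\Sigma$, with preimage $\Sigma'$. For every abelian h-sheaf there is a triangle $R\Gamma_h(V)\to R\Gamma_h(V')\oplus R\Gamma_h(\Sigma)\to R\Gamma_h(\Sigma')$; see [HJ].
- **(h3)** Every h-cover of a reduced scheme is refined by a Zariski cover of a finite cover of a blow-up [Vo, Theorem 3.1.9].

Testing on valuation rings and using fractional coefficients are ideas taken from [RS] and [Ko].

A *trait* of an $X$-scheme $V$ is a map $s:\operatorname{Spec}R\to V$ whose generic point does not lie over $Z$, where $R$ is a discrete valuation ring essentially of finite type over $\mathbb C$. Let $y(s)\in\mathbb N\cup\{\infty\}$ and $z(s)\in\mathbb N$ be the orders of the ideals of $Y$ and $Z$. For a $p$-form $\eta$ on $\operatorname{Frac}R$ and a uniformizer $t$, put
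$$\operatorname{ord}\eta=\sup\{m:\eta\in t^m\Omega^p_R(\log t)\}.$$

Order $\mathbb Q[\varepsilon]$ so that $\varepsilon$ is a positive infinitesimal. For $\alpha>0$ and $\beta\ge0$ in this ring, define
$$K^p_{\alpha,\beta}(V)=\{\omega\in\Omega^p_h(V\setminus Z_V):\ \operatorname{ord}s^*\omega\ge\alpha y(s)-\beta z(s)\text{ for all traits }s\}.$$
When $y(s)=\infty$ the condition means $s^*\omega=0$.

A trait lifts to any h-cover after a finite extension. In characteristic zero such an extension multiplies $\operatorname{ord}$, $y$ and $z$ by the ramification index. Hence $K^p_{\alpha,\beta}$ is an h-sheaf. These sheaves form a complex, since $d$ does not lower $\operatorname{ord}$. Set
$$A=K_{1,0},\qquad B=K_{\varepsilon^2,\varepsilon},\qquad D=K_{1,1-\varepsilon},\qquad C=K_{\varepsilon^2,1-\varepsilon}.$$
Then $A\subset B\subset C$ and $A\subset D\subset C$. Pull-back of forms makes this square contravariant in $T$.

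Call $V$ *null* if its image lies in $Y\cup Z$. Then every $K^p$ vanishes on all $V$-schemes, as one sees using constant traits. Call $V$ *good* if it is smooth and $Y_V,Z_V$ are divisors whose sum has SNC support $\partial$. Common components are allowed. On a good $V$ we drop the subscripts and write
$$\Omega^p\{M\}=\Omega^p_V(\log\partial)\otimes\mathcal O_V(-M).$$

**Lemma 2.1.** On the étale site of a good $V$, we have $K^p_{\alpha,\beta}=\Omega^p\{\lceil\Delta\rceil\}$, where $\Delta=\alpha Y-\beta Z$.

*Proof.* The traits at the generic points of $\partial$ give the inclusion $\subset$. Conversely, a section of the right side is regular off $Z$ and restricts to zero on each component of $Y\setminus Z$. This handles traits with $y=\infty$. Along any other trait, logarithmic forms pull back to logarithmic forms, so the order is at least that of $s^*\lceil\Delta\rceil\ge s^*\Delta$. ∎

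Write $|Y|,|Z|$ for the reduced divisors, and put $Y^s=\partial-|Z|$ and $Z^s=\partial-|Y|$. On a good $V$,
$$A=\Omega\{Y\},\quad B=\Omega\{Y^s\},\quad D=\Omega\{Y-Z+|Z|\},\quad C=\Omega\{\partial-Z\}.\tag{1}$$

Call a blow-up of a good scheme *admissible* if its centre is smooth, connected, nowhere dense, and has normal crossings with $\partial$.

**Lemma 2.2.** For an admissible blow-up $\pi:V'\to V$ with centre $\Sigma$, the triangle (h2) also holds for the étale cohomology of $K^p$.

*Proof.* Choose local coordinates with $\partial=\{x_1\cdots x_r=0\}$ and $\Sigma=\{x_i=0,\ i\in I\}$.

Suppose $\Sigma\not\subset\partial$. Then $\Sigma$ and $\Sigma'$ are good. Étale locally, $V$ is a product with $\partial$ and $\Sigma$ coming from different factors. The claim therefore reduces to the classical blow-up triangle for the sheaves $\Omega^q$ [GN].

Suppose $\Sigma\subset\partial$. Then $\Sigma$ and $\Sigma'$ are null. We prove
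$$\Omega^p\{\lceil\Delta\rceil\}\xrightarrow{\sim}R\pi_*\Omega^p\{\lceil\pi^*\Delta\rceil\}$$
for every $\mathbb Q[\varepsilon]$-divisor $\Delta$ supported on $\partial$, by induction on the number of indices in $I$ exceeding $r$.

If there are none, the sheaf of logarithmic forms on $V'$ is the pull-back of that on $V$. Also $\lceil\pi^*\Delta\rceil=\pi^*\lceil\Delta\rceil-a\Sigma'$ with $0\le a<|I|$. Since $R\pi_*\mathcal O(a\Sigma')=\mathcal O$ in this range, the projection formula applies.

Otherwise take $i\in I$ with $i>r$ and put $\Theta=\{x_i=0\}$. Twist the residue sequence
$$0\to\Omega^p_V(\log\partial)\to\Omega^p_V(\log(\partial+\Theta))\to\Omega^{p-1}_\Theta(\log\partial|_\Theta)\to0$$
by $-\lceil\Delta\rceil$. It maps to the corresponding sequence on $V'$ for the strict transform $\mathrm{Bl}_\Sigma\Theta$. The induction hypothesis applies to the second and third terms, which gives the claim for the first. ∎

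**Proposition 2.3.** For good $V$, we have $H^q_h(V,K^p)=H^q(V,\Omega^p\{\lceil\Delta\rceil\})$.

*Proof.* Let $e$ be the map from the h-site to the étale site. We show that $\mathcal R^i=R^ie_*K^p$ vanishes on good schemes for $i>0$, by induction on $i$ and then on the dimension.

By (h2) and Lemma 2.2, the functor $R\Gamma_{\text{ét}}(-,\tau_{\ge1}Re_*K^p)$ has a triangle for each admissible blow-up. By the induction hypotheses, $\mathcal R^i(V)\to\mathcal R^i(V')$ is therefore injective for every composite $V'\to V$ of admissible blow-ups.

Let $c\in\mathcal R^i(V)$. Working étale locally, assume that $V$ is connected and that $c$ comes from $\tilde c\in H^i_h(V,K^p)$. The class $\tilde c$ dies on an h-cover. By (h3) and principalization, there are a composite $V'\to V$ as above and a normal finite Galois cover $\tilde V\to V'$, with group $G$, such that $\tilde c$ dies Zariski locally on $\tilde V$.

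A finite scheme over a henselian local ring is a disjoint union of local schemes. So $V'$ has an étale cover $V''$ such that $\tilde c$ dies on $\tilde V''=\tilde V\times_{V'}V''$. Both $\tilde V''\to V''$ and $G\times\tilde V''\to\tilde V''\times_{V''}\tilde V''$ are h-covers. Hence the free sheaf $\mathbb Q_h(V'')=\mathbb Q_h(\tilde V'')_G$ is a direct summand of $\mathbb Q_h(\tilde V'')$, and $\tilde c$ dies on $V''$. Thus $c|_{V'}=0$, and so $c=0$. ∎

By resolution of singularities, (h2) and induction on dimension, assertions compatible with the triangles (h2) reduce from proper $X$-schemes to good and null ones. We call this *dévissage*. It shows that $H^q_h(X,K^p)$ is finite-dimensional and vanishes for $p>\dim X$. From now on $H^n(K)$ means $H^n_h(X,K)$.

We also use the homotopy of [BS] and [IY]. If a component $\Theta=\{x=0\}$ of $\partial$ has coefficient $m$ in $M$, then
$$\Omega^\bullet\{M\}/\Omega^\bullet\{M+\Theta\}\ \text{ is acyclic when }m\neq0.\tag{2}$$
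Indeed, the Lie derivative along $x\,\partial/\partial x$ is null-homotopic and acts on this quotient as $m$.

**Proposition 2.4.** For every triple there are natural isomorphisms $H^n(T)_{\mathbb C}\cong H^n(B)\cong H^n(C)$. They identify $H^n(B^{\ge k})$ with $F^kH^n(T)_{\mathbb C}$.

*Proof.* The second isomorphism follows from (1), (2) and dévissage.

Let $L\supset B$ be the complex $B$ of the triple $(X,\emptyset,Z)$. Since $B$ vanishes over $Y$, there is a natural map
$$R\Gamma_h(V,B^p)\to\operatorname{fibre}\big(R\Gamma_h(V,L^p)\to R\Gamma_h(Y_V,L^p)\big).\tag{3}$$
It is an isomorphism for null $V$. For good $V$, (h2) lets us replace $Y_V$ by $Y^s=\bigcup Y_i$. By Mayer–Vietoris for this closed cover and Proposition 2.3, (3) is then an isomorphism because of the standard exact sequence
$$0\to\Omega^p\{Y^s\}\to\Omega^p_V(\log|Z|)\to\bigoplus_i\Omega^p_{Y_i}(\log|Z|)\to\bigoplus_{i<l}\Omega^p_{Y_i\cap Y_l}(\log|Z|)\to\cdots.$$
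By dévissage, (3) is an isomorphism for $V=X$.

Choose compatible proper hypercovers of $Y$ and $X$, each of whose components either lies over $Z$ or is smooth with $Z$ pulling back to a divisor with SNC support. The former contribute nothing. On the latter, $L$ computes logarithmic de Rham cohomology by Proposition 2.3. So the right side of (3), for the whole complex with its stupid filtration, is the filtered complex defining the Hodge filtration on relative cohomology [De, 8.3.8]. Deligne's degeneration theorem finishes the proof. ∎

## 3. Proof of Theorem 1

Let $P=(B\oplus D)/A$ be the pushout of $B$ and $D$ under $A$. It has natural maps
$$\iota:P\to C,\qquad\rho:P\to C/D,\qquad\sigma:P\to P/B=D/A.$$
Fix $n$, put $H=H^n(T)$, and define
$$\begin{aligned}
H^k_{\rm add}&=H^n((C/D)^{\ge k})\ \text{ for }k\ge1,\qquad H^k_{\rm add}=0\ \text{ for }k\le0,\\
H^k_{\rm inf}&=\ker\big(H^n((D/A)^{\ge k})\to H^n(D/A)\big),\\
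\mathcal F^k&=\sigma^{-1}(H^k_{\rm inf})\subset H^n(P^{\ge k}).
\end{aligned}$$
The maps $\tau$ come from the inclusions of truncations. The first two spaces are finite-dimensional and vanish unless $1\le k\le\dim X$.

By Proposition 2.4, the composite $H^m(B^{\ge k})\to H^m(P^{\ge k})\to H^m(C)$ is injective for every $m$. Hence
$$0\to F^kH_{\mathbb C}\to\mathcal F^k\xrightarrow{\sigma}H^k_{\rm inf}\to0\tag{4}$$
is exact, and $\iota:\mathcal F^k\to H^n(C)=H_{\mathbb C}$ restricts to the inclusion of $F^kH_{\mathbb C}$. Therefore
$$(\iota,\rho,\sigma):\mathcal F^k\to H_{\mathbb C}\oplus H^k_{\rm add}\oplus H^k_{\rm inf}$$
is injective and commutes with $\tau$, and its image satisfies the axioms. This defines $\mathcal H^n(T)$, functorially in $T$. Invariance under $f$ follows from excision for $H$, and from (h2) with $\Sigma=Y\cup Z$ for the other data.

For the comparison with [IY] we introduce notation that also serves for duality. Let $M\subset N$ be complexes such that the inclusion is an isomorphism on hypercohomology. Put
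$$[M,N]^k=M+N^{\ge k},\qquad E^k(M,N)=\ker\big(H^n[M,N]^k\to H^n(N)\big).$$
Naturally in the pair, we have
$$H^n[M,N]^k=H^n(M)\oplus E^k(M,N),\qquad E^k(M,N)\cong H^n((N/M)^{\ge k}).$$

Call $T$ *balanced* if all four inclusions among $A,B,C,D$ are isomorphisms on hypercohomology. In that case, for all $k$,
$$H^k_{\rm add}=E^k(D,C),\qquad H^k_{\rm inf}=E^k(A,D),\qquad\mathcal F^k=H^n(P^{\ge k}).$$
Since $P/A=B/A\oplus D/A$, we also have
$$H^n[A,P]^k=H_{\mathbb C}\oplus E^k(A,B)\oplus E^k(A,D).\tag{5}$$
The image of $x\in\mathcal F^k$ in (5) is $(\iota x,x_B,\sigma x)$, where $x_B$ maps to $\rho x$ under $E^k(A,B)\to E^k(D,C)$.

An IY-triple is balanced by (2). On its étale site, disjointness gives $P=C$, $B/A=C/D$ and $D/A=C/B$. The complex $\Omega^{(k)}_{X|Y,Z}$ of [IY] is $[A,C]^k$, and their $\mathcal F^k$ is $H^n(C^{\ge k})$. Their three summands are the image of $H^n(A)$ and the kernels of the maps to $H^n[B,C]^k$ and $H^n[D,C]^k$. These are the summands in (5), and $E^k(A,B)\to E^k(D,C)$ is an isomorphism. So the two objects agree. ∎

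## 4. Proof of Theorem 2

Let $T$ be clean. By Verdier duality, $T'$ is clean too. Choose a projective log resolution $\pi:V\to X$ of the closure of $U$ which is an isomorphism over $U$, with $V$ good and $(I_Y+I_Z)\mathcal O_V$ invertible. By Theorem 1 and Proposition 2.3 we may compute with the complexes (1) on $V$, algebraically or analytically.

For a sum $S$ of components of $\partial$, let $\mathbb Z\langle S\rangle$ be the extension of $\mathbb Z_U$ by zero across $S$ and by derived direct image across $\partial-S$. It is locally an external product, so the order of the two operations is irrelevant. We use three standard facts.

- **(S1)** The analytic complex $\Omega^\bullet\{S\}$ represents $\mathbb C\langle S\rangle$. By (2), so does $\Omega^\bullet\{M\}$ when $S$ consists of the components having positive coefficient in $M$.
- **(S2)** The complexes $\mathbb Z\langle S\rangle$ and $\mathbb Z\langle\partial-S\rangle(d)[2d]$ are Verdier dual. The resulting pairing of relative cohomology groups is perfect modulo torsion, respects mixed Hodge structures [Sa2, Sa3], and is computed by the wedge product.
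- **(S3)** The sheaf $\mathbb Q\langle S\rangle[d]$ underlies a mixed Hodge module with $\mathrm{Gr}^F_{-p}\mathrm{DR}=\Omega^p\{S\}[d-p]$; see [Sa2, §3] and [We]. The functor $\mathrm{Gr}^F\mathrm{DR}$ commutes with projective direct image [Sa1, 2.3.7].

By proper base change, (C3) says that
$$R\pi_*\mathbb Z\langle|Y|\rangle\xrightarrow{\sim}R\pi_*\mathbb Z\langle Y^s\rangle.\tag{6}$$

**Lemma 4.1.** A clean triple is balanced.

*Proof.* By (S1) and (6), we have $R\pi_*A\cong R\pi_*B\cong R\pi_*C$ analytically. Since $A\subset D\subset C$, it follows that
$$R\pi_*D=R\pi_*A\oplus Q$$
for a constructible complex $Q$. By (2), $Q$ is supported on $Y\cap Z$. We show that $Q=0$.

By (S1), $D$ represents $\mathbb C\langle S\rangle$, where $S$ consists of the components along which the multiplicity of $Y$ is at least that of $Z$. Shrink $X$ around a point of $Y\cap Z$ so that $Y$ and $Z$ have equations $f$ and $g$. Then $\varphi=f/g$ is a morphism $V\to\mathbb P^1$, and $\varphi^{-1}(\infty)$ has support $\partial-S$.

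Let $\gamma:U\to X\times\mathbb A^1$ be the graph of $\varphi$, and let $u:X\times\mathbb A^1\to X\times\mathbb P^1$ be the inclusion. Since $(\pi,\varphi)$ is proper,
$$\mathcal G:=R(\pi,\varphi)_*\mathbb C\langle S\rangle[d]=Ru_*\gamma_!\mathbb C_U[d].$$
This is perverse, because $\gamma$ and $u$ are affine immersions. It vanishes on $X\times\{0\}$.

Thus $R\pi_*D[d]$ is the $*$-direct image of a perverse sheaf on $X\times\mathbb A^1$. It is also the $!$-direct image of a perverse sheaf on $X\times(\mathbb P^1\setminus0)$. Both projections are affine. By Artin's theorem [BBD, §4.1], $R\pi_*D[d]$ lies in both ${}^pD^{\le0}$ and ${}^pD^{\ge0}$. (This use of the two ends of $\mathbb G_m$ is the one behind the fibre functor in [Ka].) Hence $Q[d]$ is perverse.

At each point of $\partial$, the stalk of $\mathbb C\langle S\rangle$ is either zero or the cohomology of a torus of positive dimension. Its Euler characteristic is zero in both cases. For $x\in Y\cap Z$ we have $(R\pi_*A)_x=0$, so additivity over strata gives
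$$\chi(Q_x)=\chi(\pi^{-1}(x),\mathbb C\langle S\rangle)=0.$$
A nonzero perverse sheaf is a nonzero shifted local system on some open subset of its support. Therefore $Q=0$. ∎

Primes denote the objects attached to $T'$. Put $B_0=\Omega\{|Y|\}$, so that $A\subset B_0\subset B$. Put $\Omega_c=\Omega\{\partial\}$. This complex computes $H^\bullet_c(U)$, and its top term is the canonical bundle. By (1), the four products
$$A\wedge C',\qquad C\wedge A',\qquad D\wedge D',\qquad B_0\wedge B_0'\tag{7}$$
lie in $\Omega_c$.

**Lemma 4.2.** The inclusion $B_0^p\subset B^p$ is an isomorphism on cohomology for each $p$. For $(M,N')=(A,C')$, $(C,A')$ or $(D,D')$, the pairing
$$H^q(V,M^p)\times H^{d-q}(V,N'^{\,d-p})\to\mathbb C$$
is perfect.

*Proof.* The map $\mathbb Q\langle|Y|\rangle\to\mathbb Q\langle Y^s\rangle$ is an adjunction map, so it lifts to mixed Hodge modules. On $\mathrm{Gr}^F\mathrm{DR}$ it induces the inclusions $B_0^p\subset B^p$, since it is the identity on $U$. By (6) its direct image is an isomorphism of complexes of mixed Hodge modules. So (S3) gives $R\pi_*B_0^p\cong R\pi_*B^p$.

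The first two pairings are perfect by Serre duality. The Serre dual of $D'^{\,d-p}$ is $\tilde D^p=\Omega^p\{Y-Z+Z^s\}$. The inclusion $D^p\subset\tilde D^p$ is the inclusion $B_0'^{\,p}\subset B'^{\,p}$ tensored with $\mathcal O(Z-Y)$. Away from $Y\cap Z$ it is an equality. Near $Y\cap Z$, the line bundle comes from $X$ by (C2). The first assertion for $T'$ and the projection formula give $R\pi_*D^p\cong R\pi_*\tilde D^p$. So the third pairing is perfect too. ∎

By Lemma 4.2 we may replace $B$ by $B_0$ in the construction of $\mathcal H^n(T)$, including in $P$. We do so, and likewise for $T'$. Put $k'=d+1-k$, and take all primed cohomology in degree $2d-n$.

Whenever $M\wedge N'$ and $N\wedge M'$ lie in $\Omega_c$, the wedge product gives a map of complexes
$$[M,N]^k\otimes[M',N']^{k'}\to\Omega_c,$$
because $N^{\ge k}\wedge N'^{\ge k'}=0$ for degree reasons. For $N=P$, products are taken through $\iota$. The trace then gives a pairing on cohomology, compatible with inclusions of pairs and with $\tau$.

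Pairing with $H^n(M)$ factors through $H^{2d-n}(N')$. Hence $H^n(M)$ is orthogonal to $E^{k'}(M',N')$, and symmetrically. The pairing is therefore block diagonal.

**The three perfect pairings.** Apply this to $[D,C]^k$ and $[A',D']^{k'}$. By Lemma 4.2, terms of complementary degree pair perfectly on cohomology. Induction on the stupid filtration shows that the total pairing is perfect. Its $E$-block is then a perfect pairing
$$H^k_{\rm add}\times H'^{\,k'}_{\rm inf}\to\mathbb C.$$
In the same way, $[A,D]^k$ and $[D',C']^{k'}$ give a perfect pairing $H^k_{\rm inf}\times H'^{\,k'}_{\rm add}\to\mathbb C$.

By (6), the map $H^n(V,\mathbb Z\langle|Y|\rangle)\to H^n(T)$ is an isomorphism. It is a restriction map of pairs, so it respects mixed Hodge structures. Also $H^{2d-n}(T')=H^{2d-n}(V,\mathbb Z\langle Z^s\rangle)$. Thus (S2) gives
$$H^n(T)^\vee\cong H^{2d-n}(T')(d)_{\rm fr},$$
and its complexification is the wedge pairing of $H^n(A)$ with $H^{2d-n}(A')$.

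**The Hodge filtrations.** It remains to show that $\mathcal F^k$ and $\mathcal F'^{\,k'}$ are exact annihilators for the sum of these three pairings. Consider the pairing of $[A,P]^k$ with $[A',P']^{k'}$ in the decompositions (5).

The block $E(A,B_0)\times E(A',B_0')$ is zero. Indeed, by (7) it factors through the cohomology of $B_0$ and $B_0'$, where these subspaces map to zero. The block $E(A,D)\times E(A',D')$ is zero for the same reason. The block $E(A,B_0)\times E(A',D')$ factors through $E(D,C)\times E(A',D')$, and symmetrically for the remaining block.

Classes $x\in\mathcal F^k$ and $x'\in\mathcal F'^{\,k'}$ pair to zero, since $k+k'>d$. The description of their images after (5) therefore gives
$$0=\langle\iota x,\iota x'\rangle+\langle\rho x,\sigma x'\rangle+\langle\sigma x,\rho x'\rangle.$$
This is the required orthogonality. Finally, (4) and the three perfect pairings give
$$\dim\mathcal F^k+\dim\mathcal F'^{\,k'}=\dim H_{\mathbb C}+\dim H^k_{\rm inf}+\dim H^k_{\rm add}.$$
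So the two subspaces are exact annihilators. ∎

## 5. The original formula fails for intersecting divisors

The complexes $[A,C]^k$ of [IY] still make sense when $Y$ and $Z$ meet, but they cannot be used.

**Proposition 5.1.** Let $Y_0,Z_0\subset\mathbb P^2$ be smooth conics meeting transversally, and let $T=(\mathbb P^2,2Y_0,2Z_0)$. No object of $\mathbf{MHSM}$ with underlying structure $H=H^2(T)$ has its system $(\mathcal H^k,\mathcal F^k,\tau)$ isomorphic to
$$\mathcal H^k=H^2[A,C]^k,\qquad\mathcal F^k=\text{the image of }H^2(C^{\ge k}),$$
with the natural transition maps.

*Proof.* The surface $\mathbb P^2\setminus Z_0$ is rationally acyclic. So $H_{\mathbb Q}=H^1(Y_0\setminus Z_0,\mathbb Q)$ has dimension $3$ and type $(1,1)$.

Parametrize $Y_0$ by $(1:t:t^2)$, and let $q$ be the equation of $Z_0$. The three forms $\eta=(x_i\,dx_j-x_j\,dx_i)/q$ restrict to $dt/q$, $2t\,dt/q$ and $t^2dt/q$. These are a basis of $H^1(Y_0\setminus Z_0,\mathbb C)$. Each $d\eta$ is a section of $C^2=\Omega^2_{\mathbb P^2}(2Z_0)$ with relative class $\pm[\eta|_{Y_0}]$. Hence $\mathcal F^2\to\mathcal H^0=H_{\mathbb C}$ is onto. By symmetry and Serre duality, $H^2(A)\to H^2(A^0)$ is injective. Therefore
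$$\mathcal H^3\to\mathcal H^1/\mathcal F^1\ \text{ is nonzero}.\tag{8}$$

By (2), $H^2((C/B)^{\ge1})=H^1((C/B)^0)=H^1(Z_0,\mathcal O)=0$. So $\dim H^2(C^{\ge1})\le3$, and dually $\dim H^2(A^{<2})\le3$. Thus $\dim\mathcal F^1\le3$ and $\dim\mathcal H^2/\mathcal F^2\le3$.

In an object of $\mathbf{MHSM}$, these bounds force $H^1_{\rm inf}=0$ and $H^2_{\rm add}=0$. Then $\tau\mathcal H^2$ lies in the summand $H_{\mathbb C}$ of $\mathcal H^1$. Since $\dim\tau\mathcal F^2\ge3$, we get $\tau\mathcal H^2=\tau\mathcal F^2\subset\mathcal F^1$. This contradicts (8). ∎

## 6. Proof of Theorem 3

Here $Y=\emptyset$, so $A=B$ and $C=D=P$. A *modulus pair* $(X,Z)$ has $Z$ Cartier and $X\setminus Z$ smooth, and need not be proper. The definition of $K^p$ and the results up to Proposition 2.3 did not use properness. We use the following known results.

- **(M1)** For a modulus sheaf with transfers, $\mathrm{Ext}^i$ from the sheaf represented by $(X,Z)$ is the colimit of its Nisnevich cohomology over modifications of $X$ along $Z$ [KMSY1].
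- **(M2)** The category $\underline{\mathbf M}\mathbf{DM}^{\rm eff}$ is the derived category of these sheaves, localized at the projections $(X,Z)\otimes(\mathbb P^1,\infty)\to(X,Z)$. There are exact functors from $\mathbf{MDM}^{\rm eff}_{\rm gm}$ to it and to $\mathbf{DM}^{\rm eff}_{\rm gm}$. The latter, $\omega$, sends $(X,Z)$ to $X\setminus Z$. Every object of $\mathbf{MDM}^{\rm eff}_{\rm gm}$ is a summand of a bounded complex of proper pairs [KMSY3].
- **(M3)** The sheaves $\Omega^p$ have transfers. Deligne's mixed Hodge structures extend to a cohomological functor $H^n$ on $\mathbf{DM}^{\rm eff}_{\rm gm}$, whose complexification is represented by $\Omega^\bullet$ [Hu, LW1, LW2].
- **(M4)** The category $\mathbf{DM}^{\rm eff}_{\rm gm}$ has a bounded weight structure whose heart is the effective Chow motives [Bo].

**Representability.** The sheaves $B^p$ and $C^p$ are stable under modulus correspondences $\Gamma:(X_1,Z_1)\to(X_2,Z_2)$; for $C^p$ compare [KeM, Ko]. To see this, let $s$ be a trait of $X_1$. After a finite extension, $\Gamma\circ s$ is generically a sum of points. By the properness and modulus conditions, these extend to traits $s_i$ of $X_2$ with $z(s_i)\le z(s)$. The required bound on the order follows.

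By (M1) and Proposition 2.3, the Ext groups into these sheaves are their h-cohomology. On a good pair they are unchanged by $\otimes(\mathbb P^1,\infty)$. This follows from Künneth, since $R\Gamma(\mathbb P^1,\mathcal O)=\mathbb C$ and $R\Gamma(\mathbb P^1,\Omega^1(\log\infty))=0$. So $B^{\ge k}$ and $C^{\ge k}$ are local objects for the localization in (M2).

For $M\in\mathbf{MDM}^{\rm eff}_{\rm gm}$ put
$$R^{n,k}(M)=\operatorname{Hom}(M,B^{\ge k}[n]).$$
Restriction to pairs $(V,\emptyset)$ maps $R^{n,0}(M)$ and $\operatorname{Hom}(M,C[n])$ to $H^n(\omega M)_{\mathbb C}$. These maps are isomorphisms on proper pairs by Proposition 2.4, hence on all $M$.

**Claim.** The maps $R^{n,k}(M)\to H^n(\omega M)_{\mathbb C}$ are injective, and their images form a mixed Hodge structure with the weight filtration of (M3).

It suffices to treat bounded complexes of proper pairs. Take an injective resolution $I$ of $B^{\ge k}$. Let $J(V)$ be the filtered colimit of $I(X,Z)$ over proper pairs with $X\setminus Z=V$. This is a complex of presheaves with transfers, because $\omega$ has a pro-left adjoint [KMSY3, §1.1].

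By Proposition 2.4, $H^nI(X,Z)=F^kH^n(V)$, so all transition maps are quasi-isomorphisms. Hence $R^{n,k}(M)=\bar R^{n,k}(\omega M)$, where $\bar R^{n,k}=H^nJ$ is a cohomological functor on $K^b(\mathbf{Cor})$. It maps to $H^n_{\mathbb C}$ through $J(V)\to I(V,\emptyset)$.

The functor $\bar R$ is $\mathbb A^1$-invariant. For an open cover $V=V_1\cup V_2$, let $N$ be the cone of $V_1\cap V_2\to V_1\oplus V_2$. The map $\bar R^{n,k}(V)\to\bar R^{n,k}(N)$ is injective, because its composite to $H^n(N)_{\mathbb C}=H^n(V)_{\mathbb C}$ is. The two spaces have the same dimension, because $F^k$ is exact on the Mayer–Vietoris sequence. So $\bar R$ descends to $\mathbf{DM}^{\rm eff}_{\rm gm}$.

We prove the claim for $\bar R(N)$ by induction on the length of the range of weights of $N$. It holds for shifts of Chow motives. In general, (M4) gives a triangle $N_0[a]\to N\to N_1$, with $N_0$ a Chow motive and $N_1$ of shorter range. Here $H^n(N_0[a])$ is pure of weight $n-a$, and $H^n(N_1)$ has smaller weights.

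By induction, the connecting maps $\delta^n:H^{n-1}(N_0[a])\to H^n(N_1)$ are morphisms of mixed Hodge structures for the filtrations $\bar R$. They are therefore strict, and we get an exact sequence
$$0\to F^k\operatorname{coker}\delta^n\to\bar R^{n,k}(N)\to F^k\ker\delta^{n+1}\to0.$$
This proves injectivity. Rationally, $\operatorname{coker}\delta^n=W_{n-a-1}H^n(N)$ and $\ker\delta^{n+1}=\mathrm{Gr}^W_{n-a}H^n(N)$. So each weight-graded piece is a pure Hodge structure of the right weight. The claim follows.

Now take this mixed Hodge structure, and set
$$H^k_{\rm add}=0,\qquad H^k_{\rm inf}=\operatorname{Hom}(M,(C/B)^{\ge k}[n]),\qquad\mathcal F^k=\operatorname{Hom}(M,C^{\ge k}[n]).$$
The spaces $H^k_{\rm inf}$ are finite-dimensional and almost all zero, since this holds on generators. The claim gives (4), so we obtain an object of $\mathbf{MHSM}$ as in §3. On a proper pair it is $\mathcal H^n(X,\emptyset,Z)$. Exactness in $\mathbf{MHSM}$ is tested on $H$, $H_{\rm add}$ and $H_{\rm inf}$ [IY, §2], so the functor is cohomological. ∎

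## 7. Proof of Theorem 4

We add unipotent and infinitesimal parts to the construction of Barbieri-Viale and Srinivas [BVS].

Let $\mathrm{Pic}_{X,Y}$ be the fppf sheaf of line bundles on $X$ trivialized along $Y$. It is an extension of $\ker(\mathrm{Pic}_X\to\mathrm{Pic}_Y)$ by the connected linear group $\Lambda$ of units of $H^0(\mathcal O_Y)$ modulo units of $H^0(\mathcal O_X)$. It is therefore representable. Its identity component $G$ has Lie algebra $H^1(X,\mathcal O(-Y))$.

A divisor supported on $Z$ gives a line bundle canonically trivialized along $Y$. Let $F_{\text{ét}}$ be the Galois lattice of such divisors on $X_{\bar k}$ whose class lies in $G$. Let $F_{\rm inf}$ be the formal vector group with Lie algebra $H^0(X,\mathcal O(Z-|Z|)/\mathcal O)$. Map it to $G$ using, on Lie algebras, the connecting map of
$$0\to\mathcal O(-Y)\to\mathcal O(Z-|Z|-Y)\to\mathcal O(Z-|Z|)/\mathcal O\to0.\tag{9}$$
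Define
$$\mathrm{Pic}(X,Y,Z)=[F_{\text{ét}}\times F_{\rm inf}\to G],$$
and let $\mathrm{Alb}(X,Y,Z)$ be the Cartier dual of $\mathrm{Pic}(X,Z,Y)$. Both commute with field extension. The 1-motives of [IY] satisfy the same duality, so it suffices to compare $\mathrm{Pic}$ over $\mathbb C$.

Put $H=H^1(T)(1)$. For the first cohomology of $T$, the quotient $\mathcal H^k/\mathcal F^k$ at $k=1$ is $Q=H^1(X,\mathcal O(-Y))$. By [IY, §3.6], the associated 1-motive has group $Q/W_{-1}H_{\mathbb Z}$, lattice $H_{\mathbb Z}/W_{-1}H_{\mathbb Z}$, and infinitesimal part $H^1_{\rm inf}$. Both structure maps are induced by projection to $Q$.

**The group and the lattice.** The Gysin sequence
$$0\to H^1(X,Y;\mathbb Z(1))\to H_{\mathbb Z}\to\mathrm{Div}_Z(X)\to H^2(X,Y;\mathbb Z(1))$$
identifies its first term with $W_{-1}H_{\mathbb Z}$. The exponential sequence
$$0\to j_{Y!}\mathbb Z(1)\to\mathcal O(-Y)\to\ker(\mathcal O_X^*\to\mathcal O_Y^*)\to0$$
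and GAGA then give $Q/W_{-1}H_{\mathbb Z}=G(\mathbb C)$ and $H_{\mathbb Z}/W_{-1}H_{\mathbb Z}=F_{\text{ét}}$.

The first identification matches the torus of $W_{-2}H$ and the vector group $H^1_{\rm add}=H^0(\mathcal O(-|Y|)/\mathcal O(-Y))$ with the two factors of $\Lambda$. It is algebraic, by GAGA for extensions of an abelian variety by $\Lambda$.

**The maps.** The map $H^1_{\rm inf}\to Q$ is the connecting map of $A^0\subset D^0$, which is (9).

For the lattice, let $\mathcal M$ be the sheaf of meromorphic functions that are holomorphic and invertible off $Z$ and equal to $1$ on the scheme $Y$. The complex $[\mathcal O(-Y)\xrightarrow{\exp}\mathcal M]$ represents $\tau_{\le1}Rj_{Z*}j_!\mathbb Z(1)$. The map $(\mathrm{id},d\log)$ from it to $A$ induces $H_{\mathbb Z}\to H_{\mathbb C}$.

A class in $H_{\mathbb Z}$ is thus a cocycle $(a_{il},f_i)$ with $\exp a_{il}=f_l/f_i$. Its image in $F_{\text{ét}}$ is the divisor of $(f_i)$. Its image in $G$ is the class of $(\exp a_{il})$, which is the class of that divisor up to a universal sign. Such a sign on either $F_{\text{ét}}$ or $F_{\rm inf}$ does not change the isomorphism class of the 1-motive. ∎
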